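\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\eps{\varepsilon}
\newcommand\F{\mathbb{F}}
\newcommand\E{\mathbb{E}}

\begin{document}

\title{An elementary proof of the sharp sum-product theorem for dense sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shao found the asymptotically smallest value of $\max(|A+A|,|A\cdot A|)$ among sets $A\subset\F_p$ of a given positive density. We give a short, self-contained proof of this theorem by counting. It uses no Fourier analysis, no regularity or removal lemma, and no form of Kneser's theorem. The lower bound is obtained, with the same constant, for all sets of size $p^{1-o(1)}$.
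\end{abstract}

\maketitle

\section{Introduction}

For a prime $p$ and a set $A\subset\F_p$, write $A+A=\{a+b:a,b\in A\}$ and $A\cdot A=\{ab:a,b\in A\}$. The sum-product problem asks how small these two sets can be at the same time. Bourgain, Katz and Tao \cite{BKT} proved that one of them is larger than $A$ by a power of $|A|$ when $A$ has intermediate size. For $|A|>p^{2/3}$, Garaev \cite{Garaev} obtained the bound $\max(|A+A|,|A\cdot A|)\gg (p|A|)^{1/2}$, which has the right order of magnitude. Shao \cite{Shao} then found the exact constant for dense sets. For $\alpha\in(0,1]$, put
$$
f(\alpha)=\liminf_{p\to\infty}\ \min_{A\subset\F_p,\ |A|\geq\alpha p}\frac{\max(|A+A|,|A\cdot A|)}{p}
$$
and, with $k$ ranging over the positive integers,
$$
F(\alpha)=\min\Big(1,\ \min_{k}\max\Big(2k\alpha,\frac1k\Big)\Big).
$$

\begin{theorem}[Shao]\label{thm:falpha}
The functions $f$ and $F$ agree on $(0,1]$. That is, $f(\alpha)=1$ for $\alpha\geq1/2$, and $f(\alpha)=\min_k\max(2k\alpha,1/k)$ for $\alpha\leq 1/2$.
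\end{theorem}

The proof in \cite{Shao} develops an arithmetic regularity lemma, and combines it with Green's removal lemma \cite{Green}, the theorems of Kneser and Cauchy--Davenport, and character sum estimates. Our purpose is to prove Theorem \ref{thm:falpha} without any of these tools. We use an induction on the size of a set, a greedy choice of a subset of $A$, and a variance computation, each of which is given in full.

\begin{example}\label{example:sharp}
The bound $f(\alpha)\leq F(\alpha)$ comes from the construction in \cite[Example 1.2]{Shao}. Choosing a coset by pigeonhole, as in \cite[Remark 1.4]{Shao}, removes the character sums from it. Since $f(\alpha)\leq1$, we need only consider $k$ with $2k\alpha<1$. Take any of the infinitely many odd primes $p\equiv1\pmod k$, and let $N=\lceil k\alpha p\rceil<p$. Some coset of the subgroup of index $k$ in $\F_p^\times$ meets $\{1,\dots,N\}$ in a set $A$ with $|A|\geq N/k\geq\alpha p$. Then $|A+A|\leq 2N$ and $|A\cdot A|\leq p/k$, so $f(\alpha)\leq\max(2k\alpha,1/k)$.
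\end{example}

\begin{remark}
Our lower bound, Theorem \ref{thm:main} below, allows the density to tend to zero. Since $F(\alpha)\geq(2\alpha)^{1/2}$ for $\alpha\leq1/2$, it gives
$$
\max(|A+A|,|A\cdot A|)\geq(1-o(1))(2p|A|)^{1/2}\qquad\text{when } p^{1-o(1)}\leq|A|\leq p/2.
$$
Shao \cite[Conjecture 1.3]{Shao} predicts this inequality for $p^{1-c}\leq|A|=o(p)$ with a fixed $c>0$. We do not prove it in that larger range.
\end{remark}

As in \cite{Shao}, the plan is to enclose $A$ approximately in one set obtained from $A+A$ and in another obtained from $A\cdot A$, and to show that the two constraints are independent. A plan of this kind appears earlier in Semchankau's work on wrappers \cite{Semchankau}, which also makes use of Pollard's theorem; see \cite{SS,SoeSouza} for later developments. In these papers the enclosing sets are built from characters. Here we ask only that they nearly contain many translates, or many dilates, of $A$. This property is much easier to arrange, and it is enough for independence.

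\section{Proof outline of Theorem \ref{thm:falpha}}\label{sec:outline}

By Example \ref{example:sharp}, it remains to show that $f\geq F$. We prove the following quantitative form of this inequality.

\begin{theorem}\label{thm:main}
Let $\eps\in(0,1/10)$, and let $A\subset\F_p^\times$ satisfy $|A|\geq\eps^{-1}p^{1-\eps^2/3}$. Then
$$
\max(|A+A|,|A\cdot A|)\geq(1-7\eps)\,F(|A|/p)\,p.
$$
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:falpha} assuming Theorem \ref{thm:main}]
Fix $\alpha$ and $\eps$. If $|A|\geq\alpha p$ and $p$ is large, then $A\setminus\{0\}$ has at least $(1-\eps)\alpha p$ elements and Theorem \ref{thm:main} applies to it. As $F$ is nondecreasing and $F((1-\eps)\alpha)\geq(1-\eps)F(\alpha)$, we get $f(\alpha)\geq(1-8\eps)F(\alpha)$. Now let $\eps\to0$.
\end{proof}

Theorem \ref{thm:main} rests on two statements about an arbitrary finite abelian group $G$, which we write additively. The symbol $\E$ denotes an average.

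\subsection{A Pollard-type inequality}

The first statement bounds $|B|+|C|$ when most sums $b+c$ fall in a given set $S$.

\begin{proposition}\label{prop:pollard}
Let $B,C,S\subset G$, and let $t,d>0$ be real numbers with $|B|,|C|\geq t$. Suppose that $b+c\notin S$ for fewer than $td$ pairs $(b,c)\in B\times C$. Then there are positive integers $j$ and $h$, with $h$ dividing $|G|$, such that
$$
jh<|S|+d\qquad\text{and}\qquad |B|+|C|-2t\leq(j+1)h.
$$
\end{proposition}

The proof, in Section \ref{sec:pollard}, is Pollard's induction \cite{Pollard}, which was carried over to general abelian groups by Green and Ruzsa \cite{GreenRuzsa} and by Hamidoune and Serra \cite{HS}. We arrange it so as to retain the divisibility of $|G|$ by $h$. This is what forces $k$ to be an integer in the formula for $F$.

\subsection{A covering theorem for sumsets}

The enclosing sets that we use are the following.

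\begin{definition}\label{def:cover}
Let $A\subset G$ be nonempty and let $\eps\in(0,1)$. A set $U\subset G$ is an \emph{$\eps$-cover} of $A$ if there is a set $X\subset G$, called a \emph{witness}, such that
$$
|X|\geq\Big(\frac{\eps|A|}{|G|}\Big)^{1/\eps^2}|A|\qquad\text{and}\qquad \E_{x\in X}|(A+x)\setminus U|\leq\eps|A|.
$$
\end{definition}

For instance, $A+A$ is an $\eps$-cover with witness $A$. The main step of the proof is to find a smaller one.

\begin{proposition}\label{prop:cover}
Let $A\subset G$ be nonempty, let $\eps\in(0,1)$, and suppose that $(1+\eps)|A+A|\leq|G|/\ell$ for a positive integer $\ell$. Then $A$ has an $\eps$-cover $U$ with
\begin{equation}\label{eq:general}
(1-\eps)|U|\leq\frac{|G|}{\ell+1}.
\end{equation}
If $|G|$ is prime, then this cover also satisfies
\begin{equation}\label{eq:prime}
2(1-\eps)|U|\leq(1+\eps)|A+A|+1.
\end{equation}
\end{proposition}

We prove this in Section \ref{sec:cover}. In Section \ref{sec:deduction} we apply it in $\F_p$ and in $\F_p^\times$. Up to small errors, this gives an additive cover $U$ of size at most $|A+A|/2$ and a multiplicative cover $V$ of size at most $p/(\ell+1)$. The two witnesses supply many lines that each contain nearly $|A|$ points of $U\times V$ on average, whereas almost every line contains about $|U||V|/p$ points. So $|A|$ is at most about $|A+A|/(2(\ell+1))$, and Theorem \ref{thm:main} follows.

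\section{A Pollard-type inequality}\label{sec:pollard}

\begin{proof}[Proof of Proposition \ref{prop:pollard}]
Write $e(B,C)$ for the number of pairs $(b,c)\in B\times C$ with $b+c\notin S$. We use induction on $|C|$.

Suppose first that the translates $B+c$, $c\in C$, are all equal; this includes the case $|C|=1$. Let $h$ be the order of the subgroup $H=\{x\in G:B+x=B\}$. Then $B$ is a union of $j\geq1$ cosets of $H$, and $C$ lies in one coset, so $|B|+|C|\leq(j+1)h$. Each $c\in C$ contributes at least $|B|-|S|$ to $e(B,C)$. Hence $jh-|S|\leq e(B,C)/|C|<d$, as required.

Otherwise there are $b\in B$ and $c,c'\in C$ with $b+c'\notin B+c$. Translate both $C$ and $S$ by $b-c$, which affects neither the hypothesis nor the conclusion. Now $C$ contains $b\in B$ and $b+c'-c\notin B$, so $i=|B\cap C|$ satisfies $0<i<|C|$. We have
\begin{equation}\label{eq:split}
e(B,C)=e(B\cup C,B\cap C)+e(B\setminus C,C\setminus B),
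\end{equation}
as one sees by swapping the two coordinates of the pairs in $(B\cap C)\times(C\setminus B)$.

If $e(B\cup C,B\cap C)<\min(i,t)d$, apply the induction hypothesis to $B\cup C$ and $B\cap C$, with $\min(i,t)$ in place of $t$. If not, then \eqref{eq:split} shows that $i<t$ and $e(B\setminus C,C\setminus B)<(t-i)d$. In that case apply it to $B\setminus C$ and $C\setminus B$, which have size at least $t-i$, with $t-i$ in place of $t$. Neither replacement decreases $|B|+|C|-2t$, so the resulting $j$ and $h$ serve for the original sets.
\end{proof}

\section{A covering theorem for sumsets}\label{sec:cover}

We construct two covers $B$ and $C$ such that almost all sums $b+c$ lie in $A+A$, and keep the smaller one. The greedy choice of $T$ below is a version of an iteration of Sanders \cite{Sanders}, and \eqref{eq:KK} is a version of the inclusion of Katz and Koester \cite{KK} on which that iteration is based.

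\begin{proof}[Proof of Proposition \ref{prop:cover}]
Put $S=A+A$ and $\delta=\eps|A|/|G|$. Start with $T=A$. As long as there is a subset $T'\subset T$ with
\begin{equation}\label{eq:greedy}
|T'|\geq\delta|T|\qquad\text{and}\qquad|A+T'|\leq|A+T|-\eps^2|S|,
\end{equation}
replace $T$ by $T'$. Since $|A+T|$ starts at $|S|$, this happens at most $1/\eps^2$ times. So the final set $T$ has $|T|\geq\delta^{1/\eps^2}|A|$, and none of its subsets satisfies \eqref{eq:greedy}. For $c\in G$ let $T_c=T\cap(A-c)$, and define
$$
B=A+T,\qquad C=\{c\in G:|T_c|\geq\delta|T|\}.
$$
Clearly $B$ is an $\eps$-cover of $A$ with witness $T$. Also $C$ is an $\eps$-cover with witness $-T$, because
$$
\sum_{x\in T}|(A-x)\setminus C|=\sum_{c\notin C}|T_c|\leq\delta|T||G|=\eps|A||T|.
$$
Let $U$ be the smaller of $B$ and $C$. It is nonempty, as $\eps<1$.

For every $c\in C$ we have
\begin{equation}\label{eq:KK}
A+T_c\subset B\cap(S-c),
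\end{equation}
and $|A+T_c|>|B|-\eps^2|S|$ since $T_c$ does not satisfy \eqref{eq:greedy}. Thus $b+c\notin S$ for fewer than $\eps^2|S|$ elements $b\in B$. We may therefore apply Proposition \ref{prop:pollard} to $B$ and any subset of $C$ of size $|U|$, with $t=\eps|U|$ and $d=\eps|S|$. It gives positive integers $j$ and $h$, with $h$ dividing $|G|$, such that
\begin{equation}\label{eq:jh}
jh<(1+\eps)|S|\leq\frac{|G|}{\ell}\qquad\text{and}\qquad2(1-\eps)|U|\leq(j+1)h.
\end{equation}
We finish with a rounding argument like that of \cite[Lemma 4.3]{Shao}. The integer $|G|/h$ exceeds $j\ell$, and $(j-1)(\ell-1)\geq0$, so
$$
\frac{|G|}{h}\geq j\ell+1\geq\frac{(j+1)(\ell+1)}{2}.
$$
Together with \eqref{eq:jh}, this proves \eqref{eq:general}. If $|G|$ is prime, then $h<|G|$ forces $h=1$, and \eqref{eq:jh} gives \eqref{eq:prime}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:deduction}

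Addition and multiplication interact only in the next lemma. It is a case of Vinh's incidence bound \cite{Vinh}, applied to the lines that Elekes \cite{Elekes} introduced into the sum-product problem. We include the second moment proof, for which see also Murphy and Petridis \cite{MP}.

\begin{lemma}\label{lem:incidence}
Let $U,V,X\subset\F_p$ and $Y\subset\F_p^\times$, with $X$ and $Y$ nonempty. Then
$$
\E_{x\in X,\,y\in Y}\big|\{a\in\F_p:a+x\in U,\ ay\in V\}\big|\leq\frac{|U||V|}{p}+\Big(\frac{p^3}{|X||Y|}\Big)^{1/2}.
$$
\end{lemma}

\begin{proof}
Let $R(\lambda,\mu)=|\{u\in U:\lambda u+\mu\in V\}|$. When $(\lambda,\mu)$ is chosen uniformly from $\F_p^2$, the values $\lambda u+\mu$, $u\in U$, are uniform and pairwise independent. So $R$ has mean $|U||V|/p$ and variance at most $|U|\leq p$, that is,
$$
\sum_{\lambda,\mu\in\F_p}\Big(R(\lambda,\mu)-\frac{|U||V|}{p}\Big)^2\leq p^3.
$$
The quantity averaged in the lemma is $R(y,-xy)$, and the $|X||Y|$ pairs $(y,-xy)$ are distinct because $0\notin Y$. The Cauchy--Schwarz inequality completes the proof.
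\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $M=\max(|A+A|,|A\cdot A|)$, and note that $p,M\geq|A|\geq1/\eps$. Let $\ell\geq0$ be the largest integer with $(1+\eps)M\ell\leq p-1$. Then
\begin{equation}\label{eq:first}
M>\frac{p-1}{(1+\eps)(\ell+1)}\geq(1-2\eps)\frac{p}{\ell+1}.
\end{equation}
If $\ell=0$ we are done, since $F\leq1$. If $\ell\geq1$, then Proposition \ref{prop:cover} gives an $\eps$-cover $U$ of $A$ in the additive group $\F_p$ and an $\eps$-cover $V$ of $A$ in the multiplicative group $\F_p^\times$, with
\begin{equation}\label{eq:UV}
|U|\leq\frac{(1+2\eps)M}{2(1-\eps)}\qquad\text{and}\qquad|V|\leq\frac{p}{(1-\eps)(\ell+1)}.
\end{equation}
Let $X\subset\F_p$ and $Y\subset\F_p^\times$ be their witnesses. Since $\eps|A|/p\geq p^{-\eps^2/3}$, both have size at least $p^{-1/3}|A|$.

For $x\in X$ and $y\in Y$, at least $|A|-|(A+x)\setminus U|-|Ay\setminus V|$ elements $a\in A$ satisfy both $a+x\in U$ and $ay\in V$. Averaging over $x$ and $y$ and using Lemma \ref{lem:incidence}, we find that
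$$
(1-2\eps)|A|\leq\frac{|U||V|}{p}+\frac{p^{11/6}}{|A|}.
$$
The last term is at most $\eps|A|$, because $\eps|A|^2\geq p^{2-2\eps^2/3}\geq p^{11/6}$. Hence, by \eqref{eq:UV},
\begin{equation}\label{eq:second}
M\geq\frac{(1-3\eps)(1-\eps)^2}{1+2\eps}\cdot2(\ell+1)|A|\geq(1-7\eps)\cdot2(\ell+1)|A|.
\end{equation}
With $k=\ell+1$, the bounds \eqref{eq:first} and \eqref{eq:second} give
\[
M\geq(1-7\eps)\max\Big(2k|A|,\frac pk\Big)\geq(1-7\eps)\,F(|A|/p)\,p.\qedhere
\]
\end{proof}

\end{document}
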